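\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\cE{{\mathcal E}}
\def\cI{{\mathcal I}}
\def\cC{{\mathcal C}}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}

\begin{document}

\title{The geometry of sums of ellipsoids.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the bodies in $\R^n$ generated by ellipsoids through radial limits and the addition
$\|x\|^{-p}=\|x\|_K^{-p}+\|x\|_L^{-p}$, which for $p=0$ is replaced by multiplicative addition. We prove that, for
$0\le p\le n-1$, the largest Banach-Mazur distance from a symmetric convex body to this class is of order
$\sqrt{n-p}$. The corresponding distance to the unit balls of subspaces of $L_{-p}$ is of order $\min(\sqrt n,n/p)$.
We also find all real $p$ for which the two classes agree. For star bodies this happens only if $p\le1$ or $p\ge n-1$,
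and otherwise the distance between the classes is infinite. For convex bodies it happens only if $p\le 1$ or $p\ge n-3$.
\end{abstract}

\maketitle

\section{Introduction}

Fix $n\ge2$ and $0<p<n$, and add origin-symmetric star bodies in $\R^n$ according to the rule
$$\|x\|_{K+_{-p}L}^{-p}=\|x\|_K^{-p}+\|x\|_L^{-p}.$$
For $p=0$ use the rule $\|x\|_{K+_0L}=\sqrt{\|x\|_K\|x\|_L}$. Let $\cE_p^n$ be the class of star bodies generated from
the Euclidean ball by this addition, linear transformations and limits in the radial metric. It is contained in the
class $\cI_p^n$ of unit balls of spaces that embed in $L_{-p}$. How close to a given convex body can we come within
$\cE_p^n$, and when do we reach all of $\cI_p^n$?

Kalton, Koldobsky, Yaskin and Yaskina \cite{KKYY} proved that $\cE_0^n=\cI_0^n$, and that this class contains all
symmetric convex bodies for $n=3$ but not for $n\ge4$. The equality $\cE_p^n=\cI_p^n$ also holds for $0<p<1$
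\cite[Theorem 5.6]{KKYY} and for $p=1$ \cite{GW}. We extend both parts of their theorem to the whole range of $p$, in a
quantitative form. For a linearly invariant class $\mathcal A$, the Banach-Mazur distance from $K$ to $\mathcal A$ is
$$d(K,\mathcal A)=\inf\{d:\ K\subset L\subset dK \mbox{ for some } L\in\mathcal A\}.$$
Our main result (Theorems \ref{upper} and \ref{cube}) is that, with absolute constants $c,C>0$,
\begin{equation}\label{main}
c\sqrt{n-p}\ \le\ \sup_{K\ \rm convex}d(K,\cE_p^n)\ \le\ C\sqrt{n-p},\qquad 0\le p\le n-1.
\end{equation}
The lower bound holds for the cube, and the supremum equals $1$ precisely when $n-p\le3$ (Theorem \ref{threshold}).
Thus the size of the obstruction is governed by $n-p$ alone. The class $\cI_p^n$ behaves differently
(Theorem \ref{distI}):
\begin{equation}\label{mainI}
c\min\Big(\sqrt n,\frac np\Big)\le\sup_{K\ \rm convex}d(K,\cI_p^n)\le C\min\Big(\sqrt n,\frac np\Big),
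\qquad 0\le p<n.
\end{equation}
We then compare the two classes. They coincide if $p\le1$ or $p\ge n-1$, and for every other $p$ there are bodies in
$\cI_p^n$ arbitrarily far from $\cE_p^n$ (Theorem \ref{star}). They have the same convex members if and only if $p\le1$
or $p\ge n-3$ (Theorem \ref{convex}). For $p=n/2$ we exhibit a convex body in $\cI_p^n$ whose distance to $\cE_p^n$ is
of order $\sqrt n$, the largest order allowed by John's theorem (Theorem \ref{gap}).

Most earlier work concerns integers $p=k$. In this case $\cI_k^n$ is Koldobsky's class of $k$-intersection bodies
\cite{K}. By a theorem of Grinberg and Zhang \cite{GrZ}, $\cE_k^n$ is the class of generalized $k$-intersection bodies,
those for which $\|x\|_K^{-k}dx$ is a positive mixture of Lebesgue measures on subspaces of codimension $k$. Lin, Liu
and Xiong \cite{LLX} recently proved that every symmetric convex body lies in $\cE_{n-3}^n$, which completed the solution
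of the lower dimensional Busemann-Petty problem. We deduce the threshold $n-p\le3$ for real $p$ from their theorem;
the estimates (\ref{main}) and (\ref{mainI}) do not depend on it. Answering a question of Koldobsky, E.~Milman \cite{M}
showed that $\cE_k^n\ne\cI_k^n$ for $2\le k\le n-2$. His examples are star bodies, with no assertion of convexity or
of large distance. On the isomorphic side, Kalton and Koldobsky \cite{KK} proved that convex $k$-intersection bodies
are within a distance depending only on $k$ from unit balls of subspaces of $L_{1/2}$. Koldobsky, Paouris and
Zymonopoulou \cite{KPZ} bounded the outer volume ratio distance to $\cE_k^n$. That distance stays bounded when
$k=n/2$, in contrast with (\ref{main}).

One order of growth is not determined here. Theorem \ref{gap} places the largest distance from a convex member of
$\cI_p^n$ to $\cE_p^n$ between $c\sqrt{\min(p,n-p)}$ and $C\min(p,\sqrt{n-p})$. These bounds match when $p$ is bounded
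or at least a fixed proportion of $n$, but not in between.

\section{A dual description of sums of ellipsoids.}

All bodies are origin-symmetric, and throughout the paper
$$m=n-p.$$
The letters $c,C$ stand for positive absolute constants, and $\alpha$ for positive constants that may depend on $n$ and
$p$; their values may change from line to line. We write $G$ for a standard Gaussian vector in $\R^n$ and $g$ for a
standard Gaussian variable. We will use the elementary fact that
\begin{equation}\label{small}
\P(\rho\le r)\le(ar)^k\ \mbox{ for all } r>0\quad\Longrightarrow\quad \E\rho^{-q}\le \frac{k\,a^q}{k-q},\quad 0<q<k.
\end{equation}

For $0<p<n$, let $H_p$ be the space of even continuous functions on $\R^n\setminus\{0\}$ that are homogeneous of degree
$-p$, with the norm of $C(S^{n-1})$. Let $\cC_p\subset H_p$ be the closed convex cone generated by the functions
$\|\cdot\|_E^{-p}$, where $E$ is an ellipsoid. Then $K\in\cE_p^n$ means that $\|\cdot\|_K^{-p}\in\cC_p$. Also,
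$d(K,\cE_p^n)$ is the infimum of those $d$ for which some $f\in\cC_p$ satisfies
\begin{equation}\label{sandwich}
\|x\|_K^{-p}\le f(x)\le d^p\|x\|_K^{-p}.
\end{equation}

The following facts can be found in \cite[Chapters 3 and 6]{K}. A star body $K$ is in $\cI_p^n$ if and only if
$\|\cdot\|_K^{-p}$ is a positive definite distribution. Equivalently, there is a finite measure $\mu$ on $S^{n-1}$ such
that, for all even test functions $\phi$,
\begin{equation}\label{embed}
\int_{\R^n}\|x\|_K^{-p}\phi(x)\,dx=\int_{S^{n-1}}\int_0^\infty\hat\phi(t\theta)\,t^{p-1}dt\,d\mu(\theta).
\end{equation}
The Fourier transform maps infinitely smooth elements of $H_p$ to infinitely smooth elements of $H_m$, and
$\int_{S^{n-1}}\hat uv=\int_{S^{n-1}}u\hat v$ for smooth $u,v\in H_p$. Finally, $(|x|^{-p})^\wedge=\alpha|\xi|^{-m}$, and
hence $(\|\cdot\|_E^{-p})^\wedge$ is a positive multiple of $\|\cdot\|_{E^\circ}^{-m}$.

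Call a smooth function $u\in H_m$ {\it admissible} if $\int_{S^{n-1}}u\,\|\cdot\|_E^{-p}\ge0$ for all ellipsoids $E$.

\begin{Lem}\label{dual}
A function $f\in H_p$ belongs to $\cC_p$ if and only if $\int_{S^{n-1}}fu\ge0$ for every admissible $u$.
\end{Lem}
\noindent{\bf Proof.} Necessity is clear. If $f\notin\cC_p$, the Hahn-Banach theorem gives an even signed measure on the
sphere that is non-negative on $\cC_p$ and negative on $f$. Average its rotations against a smooth probability density
on $SO(n)$ concentrated near the identity. Since $\cC_p$ is rotation invariant, the result is an admissible function,
and it is still negative on $f$. \qed

\begin{Lem}\label{member}
Let $f\in H_p$.

i) If $f=\int Q^{-p/2}d\nu(Q)$ for a measure $\nu$ on the non-negative quadratic forms, then $f\in\cC_p$.

ii) Let $m<N\le n$, let $A$ be a random $n\times N$ matrix of rank $N$, and let $\Theta$ be uniform on $S^{N-1}$ and
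independent of $A$. If $A\Theta$ has density $\psi$ and $f(x)=p\int_0^\infty\psi(tx)t^{p-1}dt$, then $f\in\cC_p$.

iii) If $f\in\cC_p$ is smooth, then $\hat f\in\cC_m$.
\end{Lem}
\noindent{\bf Proof.} Let $u$ be admissible. In i), Fubini's theorem shows that the integral of $u$ against
$\int(Q+\varepsilon|\cdot|^2)^{-p/2}d\nu(Q)$ is non-negative. Let $\varepsilon\to0$ and use dominated convergence.

To prove ii), note that in polar coordinates admissibility says that $\E u(BG)\ge0$ for every invertible matrix $B$. Fix
$A$, complete it to an invertible matrix $(A,A')$, and take $B=(A,\varepsilon A')$. Let $G'$ consist of the first $N$
coordinates of $G$. Then $|u(BG)|$ is bounded, uniformly in $\varepsilon$, by a multiple of $|G'|^{-m}$, which is
integrable because $m<N$. Letting $\varepsilon\to0$ we get $\E u(AG')\ge0$, and so $\E_\Theta u(A\Theta)\ge0$. Therefore
$$\int_{S^{n-1}}fu=p\int_{\R^n}\psi u=p\,\E u(A\Theta)\ge0,$$
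where all integrals converge absolutely since $f$ is bounded on the sphere.

For iii), let $v\in H_p$ be admissible for the cone $\cC_m$. By the facts recalled above, $\hat v$ is admissible for
$\cC_p$. Hence $\int_{S^{n-1}}\hat fv=\int_{S^{n-1}}f\hat v\ge0$. \qed

\medbreak
Our lower bounds for the distance to $\cE_p^n$ all come from the next observation.

\begin{Lem}\label{gauss}
Let $f$ be a finite sum of functions $\|\cdot\|_E^{-p}$, and let $X$ be a random vector with density proportional to
$f(x)e^{-|x|^2/2}$. Then each coordinate $X_j$ is distributed as $\sqrt{V_j}\,g$, where $V_j\in(0,1]$ is independent of
$g$, and $\sum_j\E V_j=m$.
\end{Lem}
\noindent{\bf Proof.} The formula
\begin{equation}\label{gamma}
\|x\|_E^{-p}=\alpha\int_0^\infty e^{-t^2\|x\|_E^2/2}\,t^{p-1}dt
\end{equation}
shows that the law of $X$ is a mixture of centered Gaussian laws with covariance at most $I$. By homogeneity, $|X|$ is
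independent of $X/|X|$ and has density $\alpha r^{m-1}e^{-r^2/2}$. Thus $\E|X|^2=m$. \qed

\section{Approximation of convex bodies.}

We need the solution of the slicing problem by Klartag and Lehec \cite{KL}, in its equivalent form for log-concave
functions (see \cite{B}). If $\psi$ is an even log-concave probability density on $\R^n$ with covariance matrix
$\Sigma$, then
\begin{equation}\label{slicing}
c^n\le\psi(0)\sqrt{\det\Sigma}\le C^n.
\end{equation}

\begin{Thm}\label{upper}
For every convex body $K$ in $\R^n$ and every $0\le p\le n-1$,
$$d(K,\cE_p^n)\le C\sqrt{n-p}.$$
\end{Thm}
\noindent{\bf Proof.} For $p<n/2$ this follows from John's theorem. Let $p\ge n/2$ and $N=\lfloor m\rfloor+1$, so that
$2\le N\le\min(n,2m)$. Assume that $K$ has volume $1$. Let $A$ be the matrix whose columns $X_1,\dots,X_N$ are
independent and uniformly distributed in $K$.

For $\theta\in S^{N-1}$, the vector $A\theta=\sum\theta_iX_i$ has an even log-concave density $\psi_\theta$. It is
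supported in $\sqrt NK$ and has the same covariance as $X_1$. Applying (\ref{slicing}) to $\psi_\theta$ and to the
indicator of $K$, we get
$$c^n\le\psi_\theta(0)=\max\psi_\theta\le C^n.$$
Suppose that $1/2\le\theta_1<1$, and put $Z=\sum_{i\ge2}\theta_iX_i$. The density of $Z$ decreases along rays, so for
$x\in\frac14K$ we have
$$\psi_\theta(x)=\frac{\P(Z\in x+\theta_1K)}{\theta_1^n}\ge\frac{\P(Z\in\frac12\theta_1K)}{\theta_1^n}
\ge\frac{\P(Z\in\theta_1K)}{2^n\theta_1^n}=2^{-n}\psi_\theta(0).$$
The cap $\{\theta_1\ge1/2\}$ has normalized measure at least $3^{-N}$, since $S^{N-1}$ has a $1$-net of at most $3^N$
points. Hence the density $\psi=\E\psi_\Theta$ of $A\Theta$ satisfies
$$c^n\,\chi_{K/4}\le\psi\le C^n\,\chi_{\sqrt NK}.$$
Moreover $\psi$ is continuous, because almost every $\psi_\theta$ is a convolution of at least two bounded densities.
By Lemma \ref{member} ii), the function $f(x)=p\int_0^\infty\psi(tx)t^{p-1}dt$ is in $\cC_p$, and
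$$c^n4^{-p}\|x\|_K^{-p}\le f(x)\le C^nN^{p/2}\|x\|_K^{-p}.$$
Since $n/p\le2$, this gives $d(K,\cE_p^n)\le C\sqrt N\le C\sqrt{2m}$. \qed

\medbreak
The argument of Koldobsky and Zvavitch \cite{KZ} turns this into a Busemann-Petty theorem whose constant involves
only the dimension of the sections.

\begin{Cor}
Let $1\le m<n$ be an integer and let $h\ge0$ be even and continuous on $\R^n$. Let $K$ be a convex body and $M$ a star
body such that $\int_{K\cap F}h\le\int_{M\cap F}h$ for all $m$-dimensional subspaces $F$. Then
$\int_Kh\le(C\sqrt m)^{n-m}\int_Mh$.
\end{Cor}
\noindent{\bf Proof.} Take $f\in\cC_{n-m}$ as in (\ref{sandwich}) with $d=C\sqrt m$. By \cite{GrZ}, $f(x)dx$ is a mixture
of Lebesgue measures on the subspaces $F$, so $\int_{K\setminus M}fh\le\int_{M\setminus K}fh$. It remains to note that
$f\ge1$ on $K$ and $f\le d^{n-m}$ outside $K$. \qed

\medbreak
Next we find when the distance equals $1$. The main input is the theorem of \cite{LLX}, which by \cite{GrZ} says that
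every convex body in $\R^k$, $k\ge4$, belongs to $\cE_{k-3}^k$. Attaching a Euclidean summand in order to change the
exponent is a device familiar from \cite{KK}.

\begin{Thm}\label{threshold}
Let $0\le p<n$. Every convex body in $\R^n$ belongs to $\cE_p^n$ if and only if $p\ge n-3$. If $p\ge n-1$, then every
star body does.
\end{Thm}
\noindent{\bf Proof.} The case $p=0$ is in \cite{KKYY}. If $0<p<n-3$, the unit ball of $\ell_q^n$, $q>2$, is not in
$\cI_p^n$ \cite[Theorem 4.13]{K}.

Let $p\ge n-1$, $e\in S^{n-1}$ and $\|x\|_E^2=|x|^2-(1-\varepsilon)(x,e)^2$. As $\varepsilon\to0$, the function
$\|\cdot\|_E^{-p}$ stays bounded on the sphere away from $\pm e$, while its integral tends to infinity. Hence every
admissible function is non-negative at $e$, and Lemma \ref{dual} applies.

Finally, let $p>0$ and $s=n-1-p\in(0,2]$. For a function $F$ on $\R^n\times\R^2$, homogeneous of degree $1-n$, put
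$$SF(x)=\int_{\R^2}F(x,z)|z|^{s-2}dz.$$
Since $0<s<n-1$, this is a bounded operator from $H_{n-1}(\R^{n+2})$ to $H_p(\R^n)$. If $K$ is convex, then
$F=(\|x\|_K^2+|z|^2)^{-(n-1)/2}$ belongs to $\cC_{n-1}(\R^{n+2})$ by \cite{LLX}, and $SF=\alpha\|\cdot\|_K^{-p}$. So it is
enough to show that $S(Q^{-(n-1)/2})\in\cC_p$ for every positive definite form $Q$ on $\R^{n+2}$. For $s<2$,
$$Q^{-(n-1)/2}|z|^{s-2}=\alpha\int_0^\infty(Q+\lambda|z|^2)^{-(p+2)/2}\lambda^{-s/2}d\lambda,$$
and for $s=2$ the left-hand side is $Q^{-(p+2)/2}$. For any positive definite form $Q'$, the integral of
$Q'(x,z)^{-(p+2)/2}$ over $z\in\R^2$ is a positive multiple of $(\min_zQ'(x,z))^{-p/2}$. Now use
Lemma \ref{member} i). \qed

\section{The distance from the cube.}

In this section we show that Theorem \ref{upper} has the right order for all $n$ and $p$. Let $U_1,U_2,\dots$ be
independent variables with density $(1-|t|)_+$. Their characteristic function satisfies
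\begin{equation}\label{tri}
0\le\E e^{isU_1}=\Big(\frac{\sin(s/2)}{s/2}\Big)^2\le\frac1{1+s^2/12}.
\end{equation}
This amounts to $\sin^{-2}x\ge x^{-2}+1/3$, which is obvious for $|x|\ge\pi$ and follows from the Laurent series for
$|x|<\pi$. Put $U=(U_1,\dots,U_n)$. The determinant inequality in the next proof is a standard one from the theory of
Brascamp-Lieb inequalities.

\begin{Lem}\label{near}
For every $f\in\cC_p$ we have $\E f(U)\le(6\pi)^{p/2}\,\E f(G)$.
\end{Lem}
\noindent{\bf Proof.} Put $\kappa=(6\pi)^{-1/2}$. By (\ref{gamma}), and since $\E|U|^{-p}$ and $\E|G|^{-p}$ are finite, it
suffices to prove that for positive definite matrices $Q$
$$\E e^{-(QU,U)/2}\le\E e^{-\kappa^2(QG,G)/2}=\det(I+\kappa^2Q)^{-1/2}.$$
Let $W_j$ be independent standard exponential variables, $R_j=\sqrt{\pi W_j}$ and $R={\rm diag}(R_j)$. Then
$\E R_j^{-1}=1$ and $(1+s^2/12)^{-1}=\E e^{-\kappa^2R_j^2s^2/2}$. Let $\zeta$ be an independent centered Gaussian vector
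with covariance $Q$, and put $M=\kappa^2Q$. By (\ref{tri}),
$$\E e^{-(QU,U)/2}=\E e^{i(\zeta,U)}\le\E e^{-\kappa^2|R\zeta|^2/2}=\E\det(I+RMR)^{-1/2}.$$
The principal minors $\det M_S$, $S\subset\{1,\dots,n\}$, are positive and add up to $\det(I+M)$. By the
arithmetic-geometric mean inequality,
$$\det(I+RMR)=\sum_S\det M_S\prod_{j\in S}R_j^2\ge\det(I+M)\prod_jR_j^{2l_j},$$
where $l_j=\sum_{S\ni j}\det M_S/\det(I+M)\in[0,1]$. Finally, $\E R_j^{-l_j}\le1$ by Jensen's inequality. \qed

\begin{Lem}\label{far}
Let $0<p\le n-1$, and let $G^{(j)}$ be the vector $G$ with its $j$-th coordinate replaced by $\sqrt m$. For every
$f\in\cC_p$,
$$\frac1n\sum_{j=1}^n\E f(G^{(j)})\ge e^{-3p}\,\E f(G).$$
\end{Lem}
\noindent{\bf Proof.} We may assume that $f$ is as in Lemma \ref{gauss}. Compute in two ways the ratio of the density of
$X_j$ to the standard Gaussian density at the point $\sqrt m$. This gives
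$$\frac{\E f(G^{(j)})}{\E f(G)}=\E\,V_j^{-1/2}h(V_j)\ge\E h(V_j),\qquad h(v)=\exp\Big(-\frac{m(1-v)}{2v}\Big).$$
Put $b=e^{-n+m/2}$ and consider the convex function
$$h_0(v)=\frac{(e^{-n(1-v)}-b)_+}{1-b}.$$
It vanishes for $v\le m/(2n)$, and for $m/(2n)<v\le1$ we have $h_0(v)\le e^{-n(1-v)}\le h(v)$. Since
$\frac1n\sum\E V_j=m/n$, Jensen's inequality yields
$$\frac1n\sum_j\E h(V_j)\ge h_0\Big(\frac mn\Big)=e^{-p}\,\frac{1-e^{-m/2}}{1-e^{-m/2-p}}
\ge e^{-p}\frac{m}{m+2p}\ge e^{-3p}.$$
Here we used the concavity of $1-e^{-t}$ and the inequality $m\ge1$. \qed

\begin{Thm}\label{cube}
For $0\le p\le n-1$ the cube $B_\infty^n$ satisfies $d(B_\infty^n,\cE_p^n)\ge c\sqrt{n-p}$.
\end{Thm}
\noindent{\bf Proof.} Let $p>0$, and let $f\in\cC_p$ satisfy (\ref{sandwich}) for the cube. We have $\|U\|_\infty\le1$ and
$\|G^{(j)}\|_\infty\ge\sqrt m$, so the two lemmas give
$$1\le\E f(U)\le(6\pi)^{p/2}e^{3p}\,\frac1n\sum_j\E f(G^{(j)})\le\Big(\frac{\sqrt{6\pi}\,e^3d}{\sqrt m}\Big)^p.$$
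The case $p=0$ follows, since $\cE_0^n=\cI_0^n\subset\cI_{1/2}^n=\cE_{1/2}^n$ by
\cite[Theorems 5.4, 6.3 and 5.6]{KKYY}. \qed

\section{Sums of ellipsoids and embedding in $L_{-p}$.}

We first show that a function in $\cC_p$ which vanishes on a parallel of the sphere must vanish on the cap bounded by
it. For integers $p$, the kernel $(1-r^2)^{(m-3)/2}$ used below is that of the Radon transform of functions of
revolution, on which Milman's construction \cite{M} is based.

\begin{Lem}\label{cap}
Let $n\ge3$, $0<p<n-1$ and $0\le s<t<1$. There is a constant $M=M(n,p,s,t)$ such that every $f\in\cC_p$ satisfies
$$\int_{S^{n-1}\cap\{\theta_n\ge t\}}f\ \le\ M\max_{S^{n-1}\cap\{\theta_n=s\}}f.$$
\end{Lem}
\noindent{\bf Proof.} We may assume that $f$ is as in Lemma \ref{gauss}. Put $T=|X_n|/|X|$ and $V=V_n$. Since $T$ and $|X|$
are independent, for all integers $k\ge0$
$$\E T^{2k}=\frac{\E V^k\,\E g^{2k}}{\E|X|^{2k}}
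=\E V^k\,\frac{\Gamma(k+1/2)\Gamma(m/2)}{\Gamma(1/2)\Gamma(k+m/2)}=\E V^k\,\E\beta^{2k},$$
where $\beta$ has density $\alpha(1-r^2)^{(m-3)/2}$ on $(0,1)$; this is where we need $m>1$. Bounded variables are
determined by their moments, so $T$ is distributed as $\sqrt V\beta$ with independent factors. Consequently, at almost
every $r\le(s+t)/2$ the density of $T$ is at least
$$\alpha\,\E\Big[V^{-1/2}(1-r^2/V)^{(m-3)/2}\chi_{\{V\ge t^2\}}\Big]\ge\alpha'\,\P(V\ge t^2)\ge\alpha'\,\P(T\ge t),$$
with $\alpha'=\alpha'(n,p,s,t)>0$. On the other hand, $X/|X|$ has density $f/\int_{S^{n-1}}f$. So the density of $T$ at
$r$ equals $\alpha(1-r^2)^{(n-3)/2}$ times the mean of $f/\int_{S^{n-1}}f$ over the parallel $\{\theta_n=r\}$. This is
continuous in $r$, and we may take $r=s$. \qed

\medbreak
In the next two proofs we write $x=(y,z)$ and $\xi=(\eta,\zeta)$, with $y,\eta\in\R^{n-1}$.

\begin{Thm}\label{star}
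If $0\le p\le1$ or $n-1\le p<n$, then $\cE_p^n=\cI_p^n$. If $1<p<n-1$, then
$$\sup_{K\in\cI_p^n}d(K,\cE_p^n)=\infty.$$
\end{Thm}
\noindent{\bf Proof.} The first statement is known; see \cite{KKYY}, \cite{GW} and Theorem \ref{threshold}. Let
$1<p<n-1$ and
$$v(x)=|x|^{-p}-\tfrac12\big(|y|^2+z^2/4\big)^{-p/2}.$$
Then $\hat v(\xi)=\alpha\big(|\xi|^{-m}-(|\eta|^2+4\zeta^2)^{-m/2}\big)\ge0$, while $v(e_n)=1-2^{p-1}<0$. By continuity,
$v(x_0)<0$ at some point $x_0=(y_0,z_0)$ with $y_0\ne0$.

Let $\|x\|_E^2=|y|^2+\varepsilon^2z^2$. The function $v\|\cdot\|_E^p$ is homogeneous of degree $0$. Its value at $x_0$ is at
most $|y_0|^pv(x_0)$, and its value at $e_n$ tends to zero with $\varepsilon$. Fix $\varepsilon$ so small that its
minimum, which we denote by $-1/\lambda<0$, is not attained at $\pm e_n$. Then $f_0=\|\cdot\|_E^{-p}+\lambda v$ is
non-negative and positive definite, and $f_0(e_n)>0$. By rotational symmetry, $f_0$ vanishes on a parallel
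$\{\theta_n=s\}$ with $0\le s<1$.

For $\delta>0$ define $K_\delta\in\cI_p^n$ by $\|x\|_{K_\delta}^{-p}=f_0(x)+\delta|x|^{-p}$, and fix $t\in(s,1)$. If
$f\in\cC_p$ satisfies (\ref{sandwich}) for $K_\delta$, then Lemma \ref{cap} gives
$$0<\int_{S^{n-1}\cap\{\theta_n\ge t\}}f_0\le Md^p\delta.$$
Hence $d(K_\delta,\cE_p^n)\to\infty$ as $\delta\to0$. \qed

\medbreak
To obtain convex examples we apply Lemma \ref{cap} to the Fourier transform, and let the parallel shrink to the pole.

\begin{Thm}\label{convex}
Let $0\le p<n$. The classes $\cE_p^n$ and $\cI_p^n$ contain the same convex bodies if and only if $p\le1$ or $p\ge n-3$.
For $1<p<n-3$ there are smooth convex bodies of revolution in $\cI_p^n\setminus\cE_p^n$ arbitrarily close to the
Euclidean ball in the $C^2$ topology.
\end{Thm}
\noindent{\bf Proof.} The ``if'' part follows from Theorems \ref{threshold} and \ref{star}. Let $1<p<n-3$, that is,
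$3<m<n-1$. Fix a smooth function $\omega\ge0$ in $H_m$ that is invariant under rotations about $e_n$, vanishes at
$\pm e_n$, and is positive at a point $(\eta_0,\zeta_0)$ with $\zeta_0\ne0$. For $0<\delta<1$ put
$$\omega_\delta(\eta,\zeta)=\delta^m\omega(\eta,\delta\zeta),\qquad
\frac1{\lambda_\delta}=\max_{\xi\neq0}|\xi|^m\omega_\delta(\xi),\qquad
w_\delta=|\xi|^{-m}-\lambda_\delta\omega_\delta.$$
Taking $\xi=(\eta_0,\zeta_0/\delta)$, we see that $1/\lambda_\delta\ge|\zeta_0|^m\omega(\eta_0,\zeta_0)$, so $\lambda_\delta$ is
bounded. The function $w_\delta$ is non-negative, equals $1$ at $e_n$, and vanishes on a parallel. Since $m<n-1$,
Lemma \ref{cap} with $m$ in place of $p$ shows that $w_\delta\notin\cC_m$.

Now consider the smooth positive definite function
$$f_\delta(x)=\hat w_\delta(x)=\alpha|x|^{-p}-\lambda_\delta\,\delta^{m-1}\,\hat\omega(y,z/\delta).$$
By Lemma \ref{member} iii), $f_\delta\notin\cC_p$. The function $\hat\omega$ and its derivatives are bounded outside the
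open unit ball, and $|(y,z/\delta)|\ge1$ when $|x|=1$. Therefore the last term and its derivatives of order at most two
are $O(\delta^{m-3})$ on the sphere. As $m>3$, for small $\delta$ the function $f_\delta$ is positive and
$f_\delta^{-2/p}$ has positive definite Hessian. Thus $f_\delta^{-1/p}$ is a norm, and a dilate of its unit ball has the
required properties. \qed

\medbreak
Convex examples far from $\cE_p^n$ are supplied by the radial mean bodies of Gardner and Zhang \cite{GaZ}. For a convex
body $K$ and $0<p<n$, the body $R_pK$ is defined by
$$\|x\|_{R_pK}^{-p}=p\int_0^\infty\frac{{\rm vol}(K\cap(K+tx))}{{\rm vol}(K)}\,t^{p-1}dt.$$
It is convex \cite{GaZ}. It belongs to $\cI_p^n$, as shown by Langharst, Manui and Zvavitch \cite{LMZ}, because the
Fourier transform of $x\mapsto{\rm vol}(K\cap(K+x))$ is $|\hat\chi_K|^2$. We need the following form of the inclusions in
\cite{GaZ}:
\begin{equation}\label{Rp}
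R_pK\subset2K\subset e\Big(1+\frac np\Big)R_pK.
\end{equation}
Indeed, $K\cap(K+x)$ is empty if $\|x\|_K>2$, and otherwise contains $x/2+(1-\|x\|_K/2)K$. For the second inclusion,
restrict the integral to $t\|x\|_K/2\le p/(n+p)$, where the ratio of volumes is at least $(1+p/n)^{-n}\ge e^{-p}$.

\begin{Thm}\label{gap}
Let $1\le p\le n-1$. Then
$$d(R_pB_\infty^n,\cE_p^n)\ge c\sqrt{\min(p,n-p)},$$
and every convex body $K\in\cI_p^n$ satisfies $d(K,\cE_p^n)\le C\min(p,\sqrt{n-p})$.
\end{Thm}
\noindent{\bf Proof.} Let $k=\min(n,\lceil2p\rceil)$, so that $p+1\le k\le3p$. Sections by $\R^k$ of bodies in $\cE_p^n$
belong to $\cE_p^k$, and the section of $R_pB_\infty^n$ is $R_pB_\infty^k$. By (\ref{Rp}) and Theorem \ref{cube},
$$d(R_pB_\infty^n,\cE_p^n)\ge d(R_pB_\infty^k,\cE_p^k)\ge\frac{d(B_\infty^k,\cE_p^k)}{4e}\ge c\sqrt{k-p}.$$

In view of Theorem \ref{upper}, it remains to prove the bound $Cp$. Like the proof in \cite{KK}, the argument starts
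from the positive definiteness of $\|\cdot\|^{-p}$, where $\|\cdot\|=\|\cdot\|_K$. By John's theorem we may assume that
$n\ge l=\lceil3p\rceil$. Let $Z$ be the sum of two independent vectors uniformly distributed in an $l$-dimensional central
section of $K$. Then $\|Z\|\le2$, and $\P(\|x+Z\|\le r)\le(2r)^l$ for all $x$. By (\ref{small}),
$\E\|x+Z\|^{-2p}\le3\cdot4^p$. Hence
$$\phi(x)=\E\|x+Z\|^{-p}$$
is bounded and continuous. It is positive definite because the characteristic function of $Z$ is non-negative. We have
$\phi(0)\ge2^{-p}$, and so $\phi(x)/\phi(0)\le\min(1,4/\|x\|)^p$.

Let $\tilde\E$ denote the expectation weighted by $\|Z\|^{-p}/\phi(0)$. Then
$\tilde\E\|Z\|^{-1}\le(\tilde\E\|Z\|^{-p})^{1/p}\le24$, and Jensen's inequality gives
$$\phi(x)/\phi(0)\ge\tilde\E\,e^{-p\|x\|/\|Z\|}\ge e^{-24p\|x\|}.$$
By Bochner's theorem, $(\phi/\phi(0))^2$ is the characteristic function of a random vector $\xi$. The function
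$\psi(x)=\E e^{-(\xi,x)^2/2}=\E\phi(gx)^2/\phi(0)^2$ therefore satisfies
$$e^{-48p\|x\|}\le\psi(x)\le\min(1,7/\|x\|).$$
Let $N=\lceil2p\rceil$, let $\xi_1,\dots,\xi_N$ be independent copies of $\xi$, and put
$$f(x)=p\int_0^\infty\psi(tx)^Nt^{p-1}dt=\alpha\,\E\Big(\sum_{i=1}^N(\xi_i,x)^2\Big)^{-p/2}.$$
This function is continuous by dominated convergence, so it lies in $\cC_p$ by Lemma \ref{member} i). The upper bound
for $\psi$ gives $f(x)\le2\cdot7^p\|x\|^{-p}$. The lower bound, used for $t\le1/(p\|x\|)$, gives
$f(x)\ge(c/p)^p\|x\|^{-p}$. \qed

\section{The distance to subspaces of $L_{-p}$.}

By (\ref{Rp}) and John's theorem, every convex body is within distance $C\min(\sqrt n,n/p)$ of $\cI_p^n$. We show that
this cannot be improved, using $\ell_\infty$-sums of $\ell_1$-spaces.

\begin{Lem}\label{blocks}
Let $p\ge1$, and let $a,b$ be integers such that $a$ is even, $a\ge12p$, $1\le b\le p$ and $2ab\le n$. Label $2ab$ of the
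coordinates of $\R^n$ as $x_{ij}$, $i\le a$, $j\le2b$, and let $x'$ consist of the remaining ones. The unit ball $K$ of
the norm
$$\|x\|=\max\Big(\|x'\|_\infty,\ \max_{i\le a}\sum_{j\le2b}|x_{ij}|\Big)$$
satisfies $d(K,\cI_p^n)\ge cb\sqrt{a/p}$.
\end{Lem}
\noindent{\bf Proof.} We define two symmetric random vectors. The first is
$$Z=\frac14\sum_{i\le a}\sum_{r=0}^\infty2^{-r/2}U_{ir}\,e_{i,J_{ir}},$$
where the $U_{ir}$ have density $(1-|t|)_+$, the $J_{ir}$ are uniform on $\{1,\dots,2b\}$, and all are independent.
Clearly $\|Z\|\le1$. For the second, put $k=\lceil2p/b\rceil$, so that $2p\le kb\le3p$ and $k\le a/4$. Choose $k$ of the
$a$ blocks uniformly at random, and in each of them choose $b$ coordinates uniformly at random. Let $Y$ have independent
standard Gaussian entries in the chosen coordinates and zeros elsewhere. The characteristic functions $\varphi_Z$ and
$\varphi_Y$ are non-negative. For $\theta\in S^{n-1}$ put
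$$I_Z(\theta)=\int_0^\infty\varphi_Z(t\theta)t^{p-1}dt,\qquad I_Y(\theta)=\int_0^\infty\varphi_Y(t\theta)t^{p-1}dt.$$
We claim that
\begin{equation}\label{claim}
I_Z(\theta)\le\big(C\sqrt{p/a}\big)^pI_Y(\theta).
\end{equation}

Let $s_i$ be the $b$-th smallest of the numbers $|\theta_{ij}|$, $j\le2b$, and let $s$ be the $(a/2)$-th smallest of the
$s_i$. At least half of the blocks have at least $b$ coordinates with $|\theta_{ij}|\le s$. So the probability that all
chosen coordinates satisfy this inequality is at least $4^{-k}4^{-kb}\ge16^{-3p}$. Thus
$\varphi_Y(t\theta)\ge16^{-3p}e^{-3pt^2s^2/2}$, and $I_Y(\theta)\ge(c/s)^p$. If $s=0$, then $I_Y(\theta)=\infty$ and there is
nothing to prove.

Also, at least half of the blocks have at least $b$ coordinates with $|\theta_{ij}|\ge s$. By (\ref{tri}), each such
block contributes to $\varphi_Z(t\theta)$ a factor of at most
$$\prod_{r=0}^\infty\frac12\Big(1+\frac1{1+2^{-r}u}\Big)=\prod_{r=0}^\infty\frac{1+2^{-r-1}u}{1+2^{-r}u}=\frac1{1+u},
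\qquad u=\frac{t^2s^2}{192}.$$
Hence, by Stirling's formula,
$$I_Z(\theta)\le\frac12\Big(\frac{\sqrt{192}}s\Big)^p\,\frac{\Gamma(p/2)\Gamma((a-p)/2)}{\Gamma(a/2)}
\le\Big(\frac Cs\sqrt{\frac pa}\Big)^p,$$
which proves (\ref{claim}).

Now suppose that $K\subset L\subset dK$ with $L\in\cI_p^n$, and let $\mu$ be the measure associated with $L$ in
(\ref{embed}). Apply (\ref{embed}) to the densities of $Z+\varepsilon G$ and $Y+\varepsilon G$, and let $\varepsilon\to0$. By
Fatou's lemma and monotone convergence,
$$1\le\int I_Z\,d\mu,\qquad\int I_Y\,d\mu\le d^p\sup_{\varepsilon>0}\E\|Y+\varepsilon G\|^{-p}.$$
Looking only at the chosen coordinates, we see that $\|Y+\varepsilon G\|$ is stochastically larger than $b\rho$, where
$\rho$ is the average of $l=kb\ge2p$ independent copies of $|g|$. Since
$$\P(\rho\le r)\le(2\pi)^{-l/2}(2rl)^l/l!\le(3r)^l,$$
(\ref{small}) gives $\E\|Y+\varepsilon G\|^{-p}\le2(3/b)^p$. Together with (\ref{claim}), this yields
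$1\le(Cd\sqrt{p/a}/b)^p$. \qed

\begin{Thm}\label{distI}
For $0\le p<n$,
$$c\min\Big(\sqrt n,\frac np\Big)\le\sup_Kd(K,\cI_p^n)\le C\min\Big(\sqrt n,\frac np\Big),$$
where the supremum is over all convex bodies in $\R^n$, and $n/0=\infty$.
\end{Thm}
\noindent{\bf Proof.} Only the lower bound is left. For $p\le1$ it follows from Theorem \ref{cube}, since then
$\cI_p^n=\cE_p^n$. For $p>n/50$ it is trivial. For $1<p\le n/50$ take
$$b=\Big\lfloor\min\Big(p,\frac n{50p}\Big)\Big\rfloor,\qquad a=2\Big\lfloor\frac n{4b}\Big\rfloor.$$
Then $a\ge n/(4b)\ge12p$ and $2ab\le n$. Lemma \ref{blocks} provides a convex body whose distance to $\cI_p^n$ is at least
$c\sqrt{bn/p}\ge c\min(\sqrt n,n/p)$. \qed

\end{document}
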